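# Existence and Uniqueness of Message-Passing Equilibria

Claude

*Autonomous unpublished manuscript*

## Introduction

The marginals of a Gibbs distribution proportional to $e^{-H}$ cannot be computed exactly when the variables are many. Kikuchi's cluster variation method [4] keeps only *beliefs* $p_\alpha$ on a family $X$ of overlapping regions, required to agree on intersections. It selects them by minimising the *Bethe–Kikuchi free energy*

$$\check F_H(p)=\langle p,H\rangle-\sum_{\alpha\in X}c_\alpha\,S(p_\alpha),$$

where the integers $c_\alpha$ correct for overlaps. Yedidia, Freeman and Weiss [14] identified the positive critical points of $\check F_H$ with the fixed points of generalised belief propagation. We call these points *equilibria*.

Peltre's thesis [8] recast the algorithm as a diffusion inside a homology class of potentials, and asked how the shape of $X$ governs its equilibria. It proves that the equilibrium is unique on *retractable* hypergraphs, those having a junction tree, and it states that an equilibrium always exists.

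On graphs the picture is complete. Equilibria exist [14], and uniqueness holds for all potentials exactly when no component has two independent cycles [12]. Much less is known for the larger regions that motivate Kikuchi's method. There is a sufficient condition for convexity [2, 3, 6, 7], which was shown to be necessary for two layers of regions [6]. Sergeant-Perthuis and Boitel [9] observe that the existence proof for factor graphs does not extend to more layers, and they describe the general characterisation of equilibria as open.

Our first result settles uniqueness. An *upper set* of $X$ is a set of regions closed under passing to larger regions. For any alphabets of at least two letters, **every hamiltonian has exactly one equilibrium if and only if every connected upper set has the homology of a point or of a circle.** When this fails, some hamiltonian has at least two equilibria.

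Existence depends on a different property. Retractable hypergraphs are those that can be dismantled through free vertices. Allowing free edges as well gives Wegner's *2-collapsible* complexes [13]. We prove that **on a 2-collapsible complex, every local minimum of the free energy is an equilibrium.** This covers planar plaquette approximations and planar convex clusters of any size. For two-dimensional complexes the condition is also necessary. The conclusion fails on every closed manifold of dimension at least two, and for the cube approximation on $\mathbb Z^3$.

Finally, **equilibria need not exist at all.** The Ising ferromagnet on four spins, with the four triangles as maximal regions, has none at low temperature, and neither do nearby hamiltonians. The existence theorem stated in [8, §5.1.2] thus needs a hypothesis, which 2-collapsibility provides.

These results share one mechanism. When mass $t$ is moved onto configurations of probability zero, the entropy varies like $t\ln(1/t)$ times an average of Euler characteristics. The sign of this average decides whether the boundary of the space of beliefs repels or attracts.

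$$*\quad*\quad*$$

Chapter 1 fixes notation and relates the numbers $c_\alpha$ to Euler characteristics. Chapter 2 proves the uniqueness theorem 2.1. It also determines exactly which weighted sums of local entropies are concave. Chapter 3 proves the existence theorem 3.2, with a priori bounds and an index formula. Chapter 4 contains the two-dimensional converse 4.1, the obstructions in higher dimension, and the system without equilibrium of theorem 4.5.

Two questions are left open. We do not know whether the converse 4.1 holds for all complexes of higher dimension. We also do not classify the complexes on which every hamiltonian has *some* equilibrium, minimising or not.

## Chapter 1. Local Systems

This chapter recalls the setting of [8] and collects the three derivatives of the entropy that we shall use.

### 1.1 Möbius Numbers

Let $\Omega$ be a finite set. Each $i\in\Omega$ carries a finite non-empty alphabet $E_i$, and $E_\alpha=\prod_{i\in\alpha}E_i$. The hypergraph $X\subseteq\mathcal P(\Omega)$ contains $\varnothing$ and is closed under intersection. Its elements are called *regions*. We write $K$ for the simplicial complex of all subsets of regions. The Möbius numbers are defined by

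$$\sum_{\alpha\supseteq\beta}c_\alpha=1\qquad\text{for all }\beta\in X.$$

For a vector-valued function $g$ on $K$, let $\hat g(\sigma)=\sum_{\rho\subseteq\sigma}(-1)^{|\sigma\setminus\rho|}g(\rho)$.

**Lemma 1.1.** *For every such $g$ and every $\beta\in K$:*

$$\sum_{\alpha\in X}c_\alpha\, g(\alpha)=\sum_{\sigma\in K}\hat g(\sigma),\qquad\qquad \sum_{\alpha\in X}c_\alpha\, g(\alpha\cap\beta)=g(\beta).$$

*Proof.* The regions containing a face $\sigma$ have a least element, so their Möbius numbers sum to 1. Substitute $g(\gamma)=\sum_{\sigma\subseteq\gamma}\hat g(\sigma)$ in both sums. ∎

A subset $U\subseteq X$ is an *upper set* if $\beta\in U$ and $\beta\subseteq\alpha\in X$ imply $\alpha\in U$. Topological terms applied to $U$ refer to its nerve, the simplicial complex of its chains. Homology is taken over any fixed field. The components of an upper set are upper sets, and an upper set with a least element is a cone.

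**Lemma 1.2.** *The Euler characteristic of an upper set is $\chi(U)=\sum_{\alpha\in U}c_\alpha$.*

*Proof.* The alternating count of the chains with least element $\alpha$ satisfies the recursion defining $c_\alpha$. The chains of $U$ are those whose least element lies in $U$. ∎

### 1.2 Equilibria

Let $\Gamma$ be the polytope of *consistent beliefs*. These are the families of probabilities $p_\alpha$ on $E_\alpha$ such that $p_\beta$ is the marginal of $p_\alpha$ whenever $\beta\subseteq\alpha$. Its interior $\Gamma^\circ$ consists of the positive beliefs, and contains the uniform belief $u$. We write $|\cdot|$ for $\ell^1$ norms, summed over regions in the case of families.

With $S$ denoting Shannon entropy, let

$$\check S(p)=\sum_\alpha c_\alpha S(p_\alpha),\qquad\qquad \check H(p)=-\sum_\alpha c_\alpha\ln p_\alpha .$$

The second expression is a function on $E_\Omega$, defined for $p\in\Gamma^\circ$. A consistent belief extends uniquely to all faces of $K$. By lemma 1.1, the objects $\Gamma$, $\check S$ and $\check H$ therefore depend only on $K$.

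A *hamiltonian* is a function $H=\sum_{\alpha\in X}h_\alpha(x_\alpha)$. We set $\langle p,H\rangle=\sum_\alpha\langle p_\alpha,h_\alpha\rangle$ and $\check F_H(p)=\langle p,H\rangle-\check S(p)$. The pairing depends only on $H$. Indeed, by lemma 1.1, any consistent family $v$ of signed measures consists of the marginals of

$$v_\Omega=\sum_\alpha c_\alpha\, v_\alpha\otimes u_{\Omega\setminus\alpha}.$$

Every affine function on $\Gamma$ is the pairing with some hamiltonian.

**Definition 1.3.** *An* equilibrium *of $H$ is a belief $p\in\Gamma^\circ$ such that $\check H(p)-H$ is constant.*

These are exactly the fixed points of generalised belief propagation, and the stationary states of the associated diffusion [8, §5.2], [14].

**Proposition 1.4.**

(a) *The equilibria of $H$ are the critical points of $\check F_H$ in $\Gamma^\circ$.*

(b) *The Hessian at $p\in\Gamma^\circ$ is given by the following formula. It is negative definite at $p=u$.*

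$$-d^2\check S_p(v,v)=\sum_\alpha c_\alpha\sum_{x_\alpha}\frac{v_\alpha(x_\alpha)^2}{p_\alpha(x_\alpha)}.$$

(c) *Let $p,q\in\Gamma$, and let $Z_\alpha$ be the zero set of $p_\alpha$. As $t\downarrow0$,*

$$\check S\big((1-t)p+tq\big)=\check S(p)+\Big(\sum_\alpha c_\alpha\,q_\alpha(Z_\alpha)\Big)\,t\ln\frac1t+O(t).$$

*Proof.* The tangent vectors $v$ are the marginals of the signed measures of mass zero on $E_\Omega$, and $d\check S_p(v)=\langle v,\check H(p)\rangle$. This gives (a).

The formula in (b) is a second differentiation. At $p=u$, write $v_\Omega/u_\Omega=\sum_\sigma z_\sigma$ for the orthogonal interaction decomposition in $L^2(u_\Omega)$. The inner sum equals $\sum_{\sigma\subseteq\alpha}\|z_\sigma\|^2$. By lemma 1.1 the total is $\sum_{\sigma\in K}\|z_\sigma\|^2$, which vanishes only for $v=0$.

In (c), an entry of $Z_\alpha$ contributes $q_\alpha(x)\,t\ln(1/t)+O(t)$. The other entries contribute smoothly. ∎

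## Chapter 2. Uniqueness

We first characterise concavity by Euler characteristics, and then translate that condition into homology. In this chapter all alphabets have at least two letters.

**Theorem 2.1.** *The following are equivalent.*

(i) *Every connected upper set of $X$ has the homology of a point or of a circle.*

(ii) *$\check S$ is concave on $\Gamma$.*

(iii) *Every hamiltonian has exactly one equilibrium.*

(iv) *Every hamiltonian has at most one equilibrium.*

*When they hold, the equilibrium is the global minimum of $\check F_H$.*

The criterion does not depend on the alphabets, so any failure of uniqueness is already visible on binary spins.

### 2.1 Concavity

The next proposition allows arbitrary weights, and an arbitrary family of regions with consistency imposed along inclusions. Its "if" part is due to Pakzad and Anantharam [7], to Heskes, Albers and Kappen [2, 3], and in this generality to Loh and Wibisono [6]. The "only if" part was known for two layers [6, 12].

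**Proposition 2.2.** *Given real weights $w_\alpha$, the function $\sum_\alpha w_\alpha S(p_\alpha)$ is concave on $\Gamma$ if and only if $w(U)=\sum_{\alpha\in U}w_\alpha$ is non-negative for every upper set $U$ not containing $\varnothing$.*

*Proof.* The formulas of 1.4(b) and 1.4(c) hold for any weights. If $g\ge0$ is non-decreasing for inclusion and $g(\varnothing)=0$, its level sets are upper sets, and

$$\sum_\alpha w_\alpha\,g(\alpha)=\int_0^\infty w(\{g>s\})\,ds.\tag{2.1}$$

By the Cauchy–Schwarz inequality this applies to $g(\alpha)=\sum v_\alpha^2/p_\alpha$. The condition is therefore sufficient.

Conversely, fix $U$ and choose two letters $0,1$ in each alphabet. Call $x\in E_\Omega$ *allowed* if it is not identically 1 on any region of $U$. Let $p$ be the marginals of the uniform measure on allowed configurations. Let $q$ be the marginals of the Dirac mass at $(1,\dots,1)$.

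If $\alpha\in U$, then $p_\alpha(1,\dots,1)=0$. If $\alpha\notin U$, then $\alpha$ contains no region of $U$. The configuration equal to 1 on $\alpha$ and to 0 elsewhere is then allowed, so $p_\alpha(1,\dots,1)>0$.

Hence $q_\alpha(Z_\alpha)$ is the indicator of $U$. Along the segment from $p$ to $q$, the function varies by $w(U)\,t\ln(1/t)+O(t)$. If $w(U)<0$, its right derivative at $t=0$ is $-\infty$, which is impossible for a concave function. ∎

### 2.2 Homology of Upper Sets

Even-dimensional homology could in principle compensate for loops in the Euler characteristic. Closure under intersection prevents this.

**Proposition 2.3.** *All upper sets satisfy $\chi(U)\ge0$ if and only if every connected upper set has the homology of a point or of a circle.*

*Proof.* Only the direct implication needs proof. It is enough to show that $H_n(U)=0$ for $n\geq 2$. A connected upper set then has $b_1=1-\chi\le1$.

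Let $U$ be a counterexample minimal for inclusion. Let $M$ be its set of minimal elements, and let $U'=U\setminus M$. For $N\subseteq M$, the upper set $U'\cup N$ is obtained from $U'$ by attaching a cone over $L_\gamma=\{\alpha\supsetneq\gamma\}$ for each $\gamma\in N$. By minimality, $U'$ and the $L_\gamma$ have no homology in degree $\ge2$. The exact sequence of the pair gives $H_n(U)=0$ for $n\ge3$, and

$$H_2(U'\cup N)=\operatorname{Ker}\Big(\bigoplus_{\gamma\in N}H_1(L_\gamma)\longrightarrow H_1(U')\Big).$$

Every component of $U'$ or of an $L_\gamma$ has $b_1\le1$. The map above is thus a direct sum, over the components of $U'$, of maps from a sum of lines to a space of dimension at most one. If such a map has a kernel, it already has one on at most two of the lines. Hence $H_2(U'\cup N)\neq0$ for some $N$ with at most two elements, and minimality forces $N=M$.

So $U$ is the union of at most two cones $\{\alpha\supseteq\gamma\}$ and $\{\alpha\supseteq\gamma'\}$. Their intersection is empty or has a least element, since $X$ is closed under intersection. The Mayer–Vietoris sequence gives $H_2(U)=0$, a contradiction. ∎

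### 2.3 Unique Equilibria

Concavity alone does not keep the minimum away from the boundary. This is ensured by the second part of the next lemma. The first part is a form of the strict concavity of [6].

**Lemma 2.4.** *Assume $\chi\ge0$ on upper sets.*

(a) *The Hessian of $\check S$ is negative definite on $\Gamma^\circ$.*

(b) *Every $p\in\Gamma\setminus\Gamma^\circ$, with zero sets $Z_\alpha$, satisfies $\sum_\alpha c_\alpha\,u_\alpha(Z_\alpha)>0$.*

*Proof.* In case (a), fix a tangent vector $v\ne0$ at $p$, and put $f_\alpha=v_\alpha/p_\alpha$ and $g(\alpha)=\sum v_\alpha^2/p_\alpha$. In case (b), put $f_\alpha=\mathbf 1_{Z_\alpha}$ and $g(\alpha)=u_\alpha(Z_\alpha)$. In both cases $g$ is non-decreasing, vanishes at $\varnothing$, and is not identically zero.

If $\beta\subseteq\alpha$ and $g(\beta)=g(\alpha)$, then $f_\beta=f_\alpha$ as functions on $E_\Omega$. In case (a) this is the equality case of Cauchy–Schwarz. In case (b) it holds because $Z_\alpha$ contains the preimage of $Z_\beta$.

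Let $V$ be a component of $\{g=\max g\}$. All the $f_\alpha$ with $\alpha\in V$ equal a single function $f$. This function depends only on $x_\gamma$, where $\gamma\in X$ is the intersection of the regions of $V$. Summing over the fibres of $E_\alpha\to E_\gamma$ gives $f_\gamma=f$, so $g(\gamma)=\max g$ and $\gamma\in V$.

Thus $V$ is a cone, and $\chi(\{g=\max g\})\ge1$. The integrand in (2.1) is non-negative, and it is at least 1 just below $\max g$. Hence $\sum c_\alpha g(\alpha)>0$. ∎

We shall also use a theorem of Ball [1, theorem 1]. It states that a $C^1$ function on an open convex subset of $\mathbb R^n$ is strictly convex if its gradient is locally injective and its graph has a locally supporting hyperplane at one point.

*Proof of theorem 2.1.* Lemma 1.2 and propositions 2.2 and 2.3 show that (i) and (ii) are equivalent.

Assume they hold. By 2.4(a), $\check F_H$ has at most one critical point in $\Gamma^\circ$. By 2.4(b) and 1.4(c), $\check F_H$ decreases when any boundary point is moved slightly towards $u$. Its global minimum therefore lies in $\Gamma^\circ$. This proves (iii) and the last assertion, and (iii) implies (iv).

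Finally, (iv) says that the gradient of $-\check S$ is injective on $\Gamma^\circ$. The Hessian of $-\check S$ at $u$ is positive definite by 1.4(b). Ball's theorem and continuity give (ii). ∎

**Example.** Subdivide a disc into plaquettes, and take plaquettes, edges and sites as regions. Suppose there are $k$ interior sites. The plaquettes and interior edges form an upper set with $\chi=1-k$.

If $k\le1$, the dual graph has at most one cycle, while all other non-empty regions have $c_\alpha\ge0$. Every upper set then has $\chi\geq0$. Uniqueness therefore holds exactly when $k\le1$. It holds on the $3\times3$ grid of sites and fails on the $3\times4$ grid.

## Chapter 3. Existence

The free energy always attains its minimum on the compact polytope $\Gamma$, but a minimum on the boundary is not an equilibrium. In this chapter we exclude such minima by dismantling $K$. Each step removes a single non-negative term from the free energy.

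### 3.1 Collapses

**Definition 3.1.** *A face $\tau$ with one or two vertices is* free *if it lies in a unique maximal face $\sigma$ of $K$. Deleting all faces that contain $\tau$ is a* 2-collapse *$K\to K'$. The complex is* 2-collapsible *if a sequence of 2-collapses leads to $\{\varnothing\}$.*

This notion is due to Wegner [13]. It does not bound the size of regions, and it can be tested in polynomial time [10]. We call $X$ *sound* if, for all alphabets and all hamiltonians, every local minimum of $\check F_H$ on $\Gamma$ is an equilibrium.

**Theorem 3.2.** *Assume $K$ is 2-collapsible.*

(i) *$X$ is sound. In particular, every hamiltonian has an equilibrium.*

(ii) *Every equilibrium satisfies $-\ln p_\alpha\le C\,(1+\operatorname{osc}H)$. Here $\operatorname{osc}H=\max H-\min H$, and $C$ depends only on $K$ and the alphabets.*

(iii) *For almost every $H$, the equilibria are non-degenerate and finite in number, and their Morse indices for $\check F_H$ satisfy $\sum_p(-1)^{\operatorname{ind}(p)}=1$.*

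Part (iii) extends the index formula obtained on graphs by Watanabe and Fukumizu [12].

Fix a collapse $K\to K'$ and let $s=\sigma\setminus\tau$. Write $p'$ for the restriction of $p\in\Gamma(K)$ to $K'$. A belief over $p'$ amounts to a probability $p_\sigma$ with the prescribed marginal on $\sigma\setminus a$ for each $a\in\tau$. One such probability is

$$\pi(p')=p_s\otimes u_a\quad\text{if }\tau=\{a\},\qquad\qquad \pi(p')=\frac{p_{s\cup a}\;p_{s\cup b}}{p_s}\quad\text{if }\tau=\{a,b\},$$

with the value 0 where $p_s$ vanishes.

The sum of $\hat g$ over the deleted faces is $g(\sigma)-g(s)$ in the first case. It is $g(\sigma)-g(s\cup a)-g(s\cup b)+g(s)$ in the second. Lemma 1.1 therefore gives

$$\check S_K(p)=\check S_{K'}(p')-D\big(p_\sigma\,\|\,\pi(p')\big)+\text{const},\tag{3.1}$$

$$\check H_K(p)=\check H_{K'}(p')-\ln\frac{p_\sigma}{\pi(p')}+\text{const},\tag{3.2}$$

where $D$ is relative entropy. When $\tau=\{a,b\}$, the term $D$ is the mutual information of $x_a$ and $x_b$ given $x_s$.

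### 3.2 Steepness and A Priori Bounds

Mutual information is not a Lipschitz function. The next lemma shows that a perturbation of $p'$ can still be lifted at Lipschitz cost.

**Lemma 3.3.** *The map $\pi$ is Lipschitz. Moreover, there is a constant $C$ such that for all $p\in\Gamma(K)$ and $q'\in\Gamma(K')$, some $q\in\Gamma(K)$ over $q'$ satisfies*

$$|q-p|\le C\,|q'-p'|,\qquad\qquad D\big(q_\sigma\|\pi(q')\big)\le D\big(p_\sigma\|\pi(p')\big)+C\,|q'-p'|.$$

*Proof.* Two measures $\mu,\mu'$ of masses $m,m'>0$ satisfy

$$m'\,\big|\mu/m-\mu'/m'\big|\le2\,|\mu-\mu'|.\tag{3.3}$$

Applied above each $y\in E_s$, this shows that $\pi$ is Lipschitz.

We define the conditional law of $x_\tau$ given $x_s=y$ under $q$, whenever $q'_s(y)>0$.

- If $p_s(y)=0$, take the conditional law of $\pi(q')$.
- If $p_s(y)>0$ and $\tau=\{a\}$, keep the conditional law of $p$.
- If $p_s(y)>0$ and $\tau=\{a,b\}$, start from the conditional law of $p$ and pass $x_a$ and $x_b$ through independent Markov kernels. Each kernel carries the conditional marginal under $p'$ to that under $q'$. We choose it to change its argument with probability equal to the total variation distance between these marginals.

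The first inequality follows from (3.3). The relative entropy is an average over $y$ of terms lying in $[0,\ln|E_a|]$. These terms vanish in the first case and are unchanged in the second. They do not increase in the third, by the data processing inequality. The averaging weights change by $|q'_s-p_s|$ in total, which gives the second inequality. ∎

*Proof of theorem 3.2.* All inductions are on the number of collapses, the case $K=\{\varnothing\}$ being trivial.

(i) We show that $\check S$ is *steep*: for every non-positive $p$ there are beliefs $q_n\to p$, distinct from $p$, such that

$$\frac{\check S(q_n)-\check S(p)}{|q_n-p|}\longrightarrow+\infty .$$

Such a point $p$ is not a local minimum of any $\check F_H$.

If $p'$ is not positive, take such a sequence on $K'$, lift it by lemma 3.3, and use (3.1).

If $p'$ is positive, then $p_\sigma$ has a zero while $\pi(p')$ has none. Replace $p_\sigma$ by $(1-t)p_\sigma+t\,\pi(p')$. This fixes $p'$ and raises $\check S_K$ by a positive multiple of $t\ln(1/t)$, up to $O(t)$.

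(ii) Let $p$ be an equilibrium and put $\delta=\ln(p_\sigma/\pi(p'))$. Fix $x_s$, and let $r$ be the conditional law of $x_\tau$.

Suppose $\tau=\{a,b\}$. No face of $K'$ contains both vertices. By (3.2), the mixed second differences of $\ln r$ in $(x_a,x_b)$ are therefore those of $-H$. With $\omega=\operatorname{osc}H$, this gives

$$e^{-2\omega}\,r(x_a,x_b)\,r(y_a,y_b)\le r(x_a,y_b)\,r(y_a,x_b)\le e^{2\omega}\,r(x_a,x_b)\,r(y_a,y_b).$$

Summing over $y_a$ and $y_b$ yields $|\delta|\le2\omega$ at every configuration. If $\tau=\{a\}$, first differences give $|\delta|\le\omega$ in the same way.

By (3.2), $p'$ is an equilibrium on $K'$ of the hamiltonian $H+\delta$, whose oscillation is at most $5\omega$. The induction hypothesis bounds $-\ln p'$, and then $p_\sigma=e^\delta\pi(p')$ is bounded as required.

(iii) By (ii), the smooth map $p\mapsto\check H(p)$ is proper from $\Gamma^\circ$ to the space of hamiltonians modulo constants. These two manifolds are connected and have the same dimension, so the map has a degree.

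When $H$ is constant, the argument of (ii) gives $\delta=0$ at every step. Hence $u$ is the only equilibrium, and it is non-degenerate of index zero by 1.4(b). The signed count of equilibria therefore equals 1 at every regular value. Sard's theorem concludes the proof. ∎

### 3.3 Planar Systems

Wegner proved that the nerve of a finite family of convex sets in the plane is 2-collapsible [13].

**Corollary 3.4.** *Let $\Omega\subset\mathbb R^2$ be finite and let $B\subset\mathbb R^2$ be convex. The hypergraph generated by the clusters $\Omega\cap(B+t)$, for $t\in\mathbb R^2$, is sound.*

*Proof.* A set $\sigma$ lies in $B+t$ exactly when $t$ lies in every $i-B$ with $i\in\sigma$. Hence $K$ is the nerve of the convex sets $i-B$. ∎

This includes the $m\times n$ rectangle approximations on any finite subset of $\mathbb Z^2$.

A *plaquette complex* is a simple graph on $\Omega$ together with a set of chordless cycles, called plaquettes. Any two plaquettes are disjoint or meet in one vertex or one edge. The regions are $\varnothing$, the vertices, the edges and the plaquettes. Two-dimensional simplicial complexes are examples.

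A side of a plaquette is *free* if it belongs to no other plaquette. The complex *collapses to a graph* if all plaquettes can be removed one by one, each together with a free side. This is always possible when the plaquettes are bounded faces of a plane graph.

**Lemma 3.5.** *Removing a plaquette with a free side is a sequence of 2-collapses of $K$.*

*Proof.* Number its vertices $1,\dots,n$ along the cycle so that the free side is $\{1,n\}$. Delete the pairs $\{k,l\}$ with $l-k\ge2$ in order of decreasing $l-k$. When its turn comes, $\{k,l\}$ lies in the single maximal face $\{k,\dots,l\}$. Only the path $1,\dots,n$ remains. ∎

Graphs are 2-collapsible, so a plaquette complex that collapses to a graph is 2-collapsible.

## Chapter 4. Obstructions

When no plaquette has a free side, domain walls cannot end. They then gain no entropy of order $t\ln(1/t)$, and a strong enough tension removes them entirely. This produces minima on the boundary of $\Gamma$. All spins in this chapter are binary.

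Related degeneracies have been observed before. The balanced mixture of the two constant configurations is used in [14] to show that region-based entropies can be too large. On lattices, symmetric plaquette beliefs obey belief propagation on the dual lattice [5]. Votyakov [11] computes where homogeneous solutions cease to be positive. These last observations concern particular branches of solutions, whereas theorem 4.5 has to exclude all of them.

### 4.1 Domain Walls

**Theorem 4.1.** *For a plaquette complex $X$, the following are equivalent.*

(i) *$X$ collapses to a graph.*

(ii) *$K$ is 2-collapsible.*

(iii) *$X$ is sound.*

(iv) *For every Ising hamiltonian $-\sum J_{ij}x_ix_j$ on the edges, some global minimum of $\check F_H$ is an equilibrium.*

Chapter 3 gives (i) ⇒ (ii) ⇒ (iii) ⇒ (iv). For the remaining implication, let $L$ be a connected plaquette complex with at least one plaquette, in which every edge $e$ lies in $d_e\ge2$ plaquettes. Its Möbius numbers are $c_f=1$ on plaquettes and $c_e=1-d_e$ on edges. Their sum over non-empty regions is the Euler characteristic $\chi(L)$ of the cell complex.

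Choose signs $\varepsilon_{ij}=\pm1$ whose product around each plaquette is 1, as follows.

- If $\chi(L)>0$, take $\varepsilon=1$.
- If $\chi(L)\le0$, then $H^1(L;\mathbb F_2)\ne0$. Take a cocycle $\varepsilon$ that is not a coboundary.

An edge is *broken* when $x_ix_j\ne\varepsilon_{ij}$. A local configuration is broken when it contains a broken edge. Let $W$ count the broken edges. Let $m_\alpha$ be the $p_\alpha$-probability of being broken, and set $m(p)=\langle p,W\rangle=\sum_e m_e$.

A plaquette has an even number of broken sides, so $m_f\le\frac12\sum_{e\subset f}m_e$. Therefore every $p\in\Gamma$ satisfies

$$\sum_\alpha c_\alpha m_\alpha\;\le\;\sum_e\Big(1-\frac{d_e}2\Big)m_e\;\le\;0.\tag{4.1}$$

Consider the face $\Gamma_0=\{m=0\}$. Each non-empty region has exactly two unbroken configurations. A belief in $\Gamma_0$ is thus determined by its magnetisations, which satisfy $\langle x_j\rangle=\varepsilon_{ij}\langle x_i\rangle$.

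In the first case, $\Gamma_0$ is the segment of mixtures $p^\theta$ of the two constant configurations, with weights $\theta$ and $1-\theta$. On it, $\check S(p^\theta)=\chi(L)\,S(\theta,1-\theta)$. In the second case, all magnetisations vanish and $\Gamma_0$ is a point. In both cases the belief $p^*$ with zero magnetisations is the unique maximum of $\check S$ on $\Gamma_0$.

**Lemma 4.2.** *Let $Q\subseteq\Gamma_0$ be a compact set on which all unbroken configurations have positive probability. There are a neighbourhood $N$ of $Q$ in $\Gamma$ and a constant $C$ such that every $p\in N$ admits $\bar p\in\Gamma_0$ with*

$$|p-\bar p|\le C\,m(p),\qquad\qquad \check S(p)\le\check S(\bar p)+C\,m(p).$$

*If $p$ is positive, then also $d\check S_p(p-\bar p)\le C\,m(p)$.*

*Proof.* Let $\bar p$ be a point of $\Gamma_0$ nearest to $p$. The first bound holds because $m$ is affine and non-negative on the polytope $\Gamma$, with zero set $\Gamma_0$. We may assume $0<m\le1$.

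On a small enough $N$, the unbroken entries of $p$ and $\bar p$ are bounded away from zero. They contribute $O(m)$ to both $\check S(p)-\check S(\bar p)$ and $d\check S_p(p-\bar p)$. The broken entries contribute the same amount to both quantities, namely

$$-\sum_\alpha c_\alpha\sum_{x\text{ broken}}p_\alpha(x)\ln p_\alpha(x)=\Big(\sum_\alpha c_\alpha m_\alpha\Big)\ln\frac1m+O(m).$$

To see this equality, write each broken entry as $mr$ with $0\le r\le1$. The logarithmic term is non-positive by (4.1). ∎

*Proof of theorem 4.1.* On $L$, take $H=JW$, which is an Ising hamiltonian up to a constant. A global minimum $p$ satisfies $J\,m(p)\le\check S(p)-\check S(p^*)$. As $J\to\infty$, the global minima therefore converge to $p^*$. Near $p^*$, lemma 4.2 gives

$$\check F_H(p)\ \ge\ \check F_H(\bar p)+(J-C)\,m(p).\tag{4.2}$$

For large $J$, it follows that $p^*$ is the only global minimum. It is not positive.

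Now assume (i) fails. Remove plaquettes through free sides as long as possible, then remove the edges and vertices lying in no plaquette. By lemma 3.5, $K$ 2-collapses to the result, whose components have the form of $L$. Put the hamiltonian above on one of them.

By (3.1), global minima on $K$ restrict to global minima on the collapsed complex. There the free energy is a sum over components. Every global minimum on $K$ thus restricts to $p^*$, and (iv) fails. ∎

For instance, the plaquette approximation on a square lattice is sound with free boundaries and unsound with periodic ones.

### 4.2 Links and Higher Dimensions

Say that $K$ has a *trap* if there are a hamiltonian $H$, a non-positive belief $p^*$ and $\kappa>0$ such that

$$\check F_H(p)\ge\check F_H(p^*)+\kappa\,|p-p^*|^2\qquad\text{near }p^*.$$

A complex with a trap is not sound. The complexes $L$ above have a trap. This follows from (4.2), the bound $|p-\bar p|\le Cm$, and the non-degeneracy of the maximum of $\check S$ on $\Gamma_0$.

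**Proposition 4.3.** *If a 2-collapse of $K$ has a trap, or if the link of a vertex of $K$ has a trap, then $K$ has a trap.*

*Proof.* For a collapse, keep the same hamiltonian and lift the trap by $\pi$. The claim follows from (3.1), Pinsker's inequality, and the Lipschitz continuity of $\pi$.

Now let $\Lambda$ be the link of a vertex $i$, with Möbius numbers $c^\Lambda$. Suppose it has a trap $q^*$ for a hamiltonian $H_\Lambda$, normalised so that the free energy of $q^*$ is zero.

A belief on $K$ consists of a belief $r$ on the deletion $K\setminus i$, together with the measures $\nu_\rho=p_{\rho\cup i}(\,\cdot\,,x_i=1)\le r_\rho$ for $\rho\in\Lambda$. Write $\nu=tq$ with $t=p_i(1)$ and $q\in\Gamma(\Lambda)$. Extend $S$ to unnormalised measures by $S(\mu)=-\sum\mu\ln\mu$. Lemma 1.1 gives

$$\check S_K(p)=B(r,\nu)-t\ln t+t\,\check S_\Lambda(q),$$

$$B(r,\nu)=\check S_{K\setminus i}(r)+\sum_{\rho\in\Lambda}c^\Lambda_\rho\big(S(r_\rho-\nu_\rho)-S(r_\rho)\big).$$

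The function $B$ is smooth near $(u,0)$, and $B(r,0)=\check S_{K\setminus i}(r)$. By 1.4(b), its Hessian near $(u,0)$ is at most $-2\kappa_1|dr|^2+2C|d\nu|^2$ for some $\kappa_1,C>0$.

For small $t_0>0$, let $\nu^*=t_0q^*$, and let $p^*$ be the belief $(u,\nu^*)$. Let $\ell$ be the differential of $B-t\ln t$ at $p^*$. Choose $H$ with $\langle p,H\rangle=\langle\nu,H_\Lambda\rangle+\ell(r,\nu)$. Near $p^*$,

$$\check F_H(p)-\check F_H(p^*)\ \ge\ \kappa\,t\,|q-q^*|^2+\kappa_1|r-u|^2+\frac{(t-t_0)^2}{4t_0}-C\,|\nu-\nu^*|^2 .$$

We have $|\nu-\nu^*|^2\le2t^2|q-q^*|^2+2|q^*|^2(t-t_0)^2$. When $t_0$ is small, the negative term is therefore absorbed by half of the others. So $p^*$ is a trap. ∎

**Corollary 4.4.** *The following are not sound, already for binary spins:*

(a) *connected closed combinatorial manifolds of dimension at least 2;*

(b) *the cube approximation on any box of $\mathbb Z^3$ with an interior site.*

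*Proof.* (a) Closed surfaces have traps by section 4.1. In higher dimension, vertex links are spheres of one dimension less, and we conclude by induction.

(b) The link of an interior site has one maximal face in each octant. This face consists of three nearest neighbours $e_1,e_2,e_3$, three diagonal neighbours $f_{12},f_{13},f_{23}$, and a corner. In each octant, collapse the corner and then the following pairs, in order:

$$f_{12}f_{13},\quad f_{12}f_{23},\quad f_{13}f_{23},\quad f_{12}e_3,\quad f_{13}e_2,\quad f_{23}e_1 .$$

Each $f_{jk}$ now lies in the single maximal face $\{e_j,e_k,f_{jk}\}$ and can be collapsed. What remains is the boundary of an octahedron, which has a trap. ∎

### 4.3 A System without Equilibrium

Let $X$ consist of the proper subsets of $\{1,2,3,4\}$. Triangles and vertices have $c_\alpha=1$, and edges have $c_\alpha=-1$. We use the notation of section 4.1 with $\varepsilon=1$, so that $W$ counts the pairs of unequal spins.

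**Theorem 4.5.** *For every $M\geq0$ there is $J_0$ such that $H=JW+G$ has no equilibrium, whenever $J\ge J_0$ and $G$ is a hamiltonian with $\max|G|\le M$.*

*Proof.* Suppose $p$ is an equilibrium, so that for some constant $\lambda$,

$$R(x):=\prod_\alpha p_\alpha(x_\alpha)^{c_\alpha}=e^{\lambda-H(x)}.\tag{4.3}$$

Below, the constants $C_1$ and $C_2$ depend only on $M$.

*Effective couplings are strong.* Expand logarithms in products of spins. All coefficients of $G$ are bounded by $M$. For an edge $e=ij$ of a triangle $f$, let $J^f_e$ and $J_e$ be the coefficients of $x_ix_j$ in $\ln p_f$ and $\ln p_e$.

By (4.3), the three-spin coefficient of $\ln p_f$ is bounded by $M$. If $f$ and $f'$ are the two triangles containing $e$, then (4.3) also gives

$$J^f_e+J^{f'}_e-J_e\ \ge\ J/2-M .$$

Sum $p_f$ over its third spin $x_k$. Let $A,B$ be the other two couplings of $f$, and let $b$ be the coefficient of $x_k$. Since $\ln\cosh$ is 1-Lipschitz,

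$$J_e\ \ge\ J^f_e+T-M,\qquad\qquad T=\frac14\ln\frac{\cosh2b+\cosh2(A+B)}{\cosh2b+\cosh2(A-B)} .$$

Here $T$ is the coefficient of $x_ix_j$ in $\ln\cosh(b+Ax_i+Bx_j)$. It has the sign of $AB$, and $|T|\le\min(|A|,|B|)$. Hence $T\ge\min(0,A,B)$.

Let $\mu$ be the least of the twelve couplings $J^f_e$. The two inequalities give $\mu\ge J/2-2M+\min(0,\mu)$. For $J>4M$ this forces $\mu\ge J/2-2M>0$. Then $J_e\ge J/2-3M$ on every edge. With $\delta=e^{12M-2J}$, which we may assume to be less than 1, this reads

$$p_e(+-)\,p_e(-+)\ \le\ \delta\;p_e(++)\,p_e(--).\tag{4.4}$$

*The belief is not polarised.* Pair the logarithm of (4.3) with $p$. This gives $\lambda=J\,m(p)+\langle p,G\rangle-\check S(p)$. At the two constant configurations, denoted $\pm$, we obtain

$$R(\pm)\ \ge\ e^{J\,m(p)-C_1}.$$

On the other hand,

$$R=\frac{p_{123}}{p_{23}}\cdot\frac{p_{124}}{p_{14}}\cdot\frac{p_{134}}{p_{13}}\cdot\frac{p_{234}}{p_{24}}\cdot\frac{p_1\,p_2}{p_{12}}\cdot\frac{p_3\,p_4}{p_{34}} .$$

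The first four factors are at most 1. By (4.4), the last two are controlled by

$$\frac{p_i(-)\,p_j(-)}{p_{ij}(--)}=1-p_{ij}(++)+\frac{p_{ij}(+-)\,p_{ij}(-+)}{p_{ij}(--)}\ \le\ 1-(1-\delta)\,p_{ij}(++)\ \le\ 1 .$$

Therefore

$$e^{J\,m(p)-C_1}\ \le\ 1-(1-\delta)\,p_{12}(++),$$

and by symmetry the same holds with $p_{12}(--)$.

In particular $m(p)\le C_1/J$. As $J\to\infty$, equilibria can thus accumulate only on the compact set

$$Q=\{\,p^\theta\ :\ e^{-C_1}\le\theta\le1-e^{-C_1}\,\}.$$

*Walls cannot persist.* For large $J$, the belief $p$ lies in the neighbourhood $N$ of $Q$ given by lemma 4.2. Since $p$ is critical,

$$C\,m(p)\ \ge\ d\check S_p(p-\bar p)=\langle p-\bar p,\,H\rangle\ \ge\ (J-C_2)\,m(p).$$

Since $p$ is positive, $m(p)>0$. This is impossible once $J>C+C_2$. ∎

For $M>0$ the theorem gives a set of hamiltonians with non-empty interior. For these models all factors are positive, yet no damping, schedule or time step can make generalised belief propagation converge to positive consistent beliefs in the homology class of $H$.
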